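\documentclass[11pt]{amsart}

\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\usepackage{enumitem}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}

\DeclareMathOperator{\Pf}{Pf}
\DeclareMathOperator{\GPf}{GPf}
\DeclareMathOperator{\rk}{rank}

\newcommand{\F}{\mathbb F}
\newcommand{\C}{\mathbb C}
\newcommand{\RM}{\mathrm{RM}}
\newcommand{\pf}[1]{\langle\!\langle #1\rangle\!\rangle}
\newcommand{\T}{{\mathsf T}}

\subjclass[2020]{11E04, 11E81, 94B05, 05D40}

\keywords{quadratic form, Pfister number, iterated Laurent series field, Reed--Muller code, self-dual code, cancellation pattern}

\title[The Growth of Pfister Numbers]{The Growth of Pfister Numbers over Iterated Laurent Series Fields}
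\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $K_m=\C((t_1))\cdots((t_m))$. Write $\Pf_d(n)$ and $\GPf_d(n)$ for the largest Pfister number and the largest scaled Pfister number of a form of dimension $\leqslant n$ in $I^d(K_m)$, with $m$ arbitrary. Huang, Ofek and Reichstein recently bounded both from below by a multiple of $n^2/\log n$. We prove that $\GPf_3(n)$ is asymptotic to $n^2/(48\log_2 n)$, and we determine $\Pf_3(n)$ asymptotically to within a factor of $4/3$. For every $d\geqslant 3$ we improve their lower bound by an asymptotic factor of $12$. We also show that Lorenz's upper bound $O(n^{d-1})$ is not of the right order for any $d\geqslant 3$, and that $\Pf_d(n)\leqslant n^{\lfloor 2d/3\rfloor+1}$.
\end{abstract}

\maketitle

\section{Introduction}

The $d$-th power $I^d(F)$ of the fundamental ideal in the Witt ring of a field $F$ is generated by $d$-fold Pfister forms. The Reed--Muller code $\RM(m,m-d)$ is generated by the $d$-dimensional flats in $\F_2^m$. In both settings one can ask how many generators are needed to express an element of given size. Over the field
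\[
K_m=\C((t_1))((t_2))\cdots((t_m))
\]
the two questions are the same; see Parimala, Suresh and Tignol~\cite{PST09} and Huang, Ofek and Reichstein~\cite{HOR26}.

For $q\in I^d(K_m)$, let $\Pf_d(q)$ be the least number of $d$-fold Pfister forms whose sum is Witt equivalent to $q$. Define $\GPf_d(q)$ in the same way, allowing scalar multiples of Pfister forms. Let $\Pf_d(n)$ and $\GPf_d(n)$ be the maxima of these numbers over all $m$ and all $q\in I^d(K_m)$ of dimension $\leqslant n$.

For $d\leqslant 2$ these functions are linear in $n$~\cite{PST09}. Raczek~\cite[Theorem 1.13]{Rac13} proved that $\Pf_3(n)\leqslant n^2/8$ and $\GPf_3(n)\leqslant n^2/16$, and Lorenz~\cite[Theorem 7.6]{Lor23} obtained $\Pf_d(n)=O(n^{d-1})$ for each $d\geqslant 3$. The first superlinear lower bounds are those of \cite[Theorems 7.1 and 8.1]{HOR26}:
\begin{equation}\label{e.HOR}
\Pf_3(n)\geqslant\frac{n^2}{256\log_2 n},\qquad
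\Pf_d(n)\geqslant\GPf_d(n)>\frac{n^2}{9\cdot 4^d\log_2 n}.
\end{equation}
The first holds for even $n\geqslant128$, the second for $d\geqslant3$ and $n\geqslant 2^{d+4}$. Question 5.8 of that paper asks for the true rate of growth. We answer it for the Pfister numbers with $d=3$, and in the scaled case we find the leading constant.

\begin{theorem}\label{thm:main}
As $n\to\infty$,
\[
\GPf_3(n)=\Bigl(\frac1{48}+o(1)\Bigr)\frac{n^2}{\log_2 n}
\]
and
\[
\Bigl(\frac1{32}-o(1)\Bigr)\frac{n^2}{\log_2 n}\leqslant\Pf_3(n)\leqslant\Bigl(\frac1{24}+o(1)\Bigr)\frac{n^2}{\log_2 n}.
\]
\end{theorem}

The lower bounds are proved in Section~\ref{sec:lower3} by refining the count of cancellation patterns in \cite{HOR26}. The upper bounds occupy Section~\ref{sec:upper3}. There we construct a family of short identities which is essentially as large as this count permits. We then show that a suitable random linear compression of the family produces all the identities we need.

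For general $d$ we improve the known bounds on both sides.

\begin{theorem}\label{thm:general} {\rm(Theorems~\ref{thm:lowerd} and~\ref{thm:upperd})}
Let $d\geqslant3$.
\begin{enumerate}[label=(\alph*)]
\item As $n/2^d\to\infty$, uniformly in $d$,
\[
\Pf_d(n)\geqslant\GPf_d(n)\geqslant\Bigl(\frac43-o(1)\Bigr)\frac{n^2}{4^d\log_2(n/2^d)}.
\]
\item $\Pf_d(n)=O(n^{d-1}/\log n)$, and $\Pf_d(n)\leqslant n^{\lfloor 2d/3\rfloor+1}$ for every $n\geqslant1$.
\end{enumerate}
\end{theorem}

Part (a) replaces the constant $1/9$ in \eqref{e.HOR} by $4/3$, which is optimal for $\GPf_3$. Part (b) lowers Lorenz's exponent for every $d\geqslant7$. In particular, for these $d$ there is no lower bound of order $n^{d-1}$ up to logarithms, a possibility considered in \cite[Remark 7.9]{HOR26}.

The order $n^2/\log n$ is familiar from the theory of linear circuits; see Lupanov~\cite{Lup56}, Pippenger~\cite{Pip80}, and Patel, Markov and Hayes~\cite{PMH08}. Tamiya~\cite{Tam26} has recently found sharp constants for the depth of Clifford circuits. We borrow several standard devices from this area and from probabilistic combinatorics, and we identify them where they occur.

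The reader should be aware of what is not settled here. We do not determine the leading constant of $\Pf_3(n)$, and for $d\geqslant4$ the exponent of growth remains unknown.

\subsection*{AI disclosure}
This paper was written by the AI assistant Claude. Its proofs have not been independently verified.

\section{Background}\label{sec:background}

\subsection{Words, cubes and the dictionary}

Throughout, $V$ is a finite-dimensional $\F_2$-vector space, $\F_2[V]$ is its group algebra with basis $X_v$ ($v\in V$), and $J$ is the augmentation ideal. We call elements of $\F_2[V]$ \emph{words}. The \emph{weight} of a word is the size of its support. Put
\[
\pf{u_1,\dots,u_d}=(1+X_{u_1})\cdots(1+X_{u_d}).
\]
A \emph{$d$-cube} is a word $X_a\pf{u_1,\dots,u_d}$. It is the indicator function of an affine $d$-flat if the $u_i$ are linearly independent, and it is zero otherwise. The product of a $d$-cube and a $d'$-cube is a $(d+d')$-cube.

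By Berman's theorem~\cite{Ber67}, $J^d=\RM(m,m-d)$ for $V=\F_2^m$. Duality for Reed--Muller codes \cite[Chapter 13]{MS77} then gives
\begin{equation}\label{e.dual}
\sum_i X_{v_i}\in J^d\iff\sum_i p(v_i)=0\ \text{ for every polynomial function $p$ of degree $<d$.}
\end{equation}
The right-hand side extends, coordinate by coordinate, to vector-valued $p$.

For $w\in J^d$, let $f_d(w)$ be the least number of $d$-cubes with sum $w$. Let $l_d(w)$ be the least number when only cubes with $a=0$ are allowed. Write $f_d(n)$ and $l_d(n)$ for the maxima over all $V$ and all $w\in J^d$ of weight $\leqslant n$. These are non-decreasing in $n$.

\begin{theorem}[{\cite[Corollary 5.4]{HOR26}; see also \cite{PST09}}]\label{thm:dictionary}
For all $d$ and $n$ we have $\Pf_d(n)=l_d(n)$ and $\GPf_d(n)=f_d(n)$.
\end{theorem}

From now on we work only with words. Since $X_a\pf{u}=\pf{a+u}+\pf{a}$, we have
\begin{equation}\label{e.comparison}
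f_d(n)\leqslant l_d(n)\leqslant 2f_d(n).
\end{equation}
We write $w\sim_l w'$ if $w+w'$ is a sum of at most $l$ $3$-cubes.

\subsection{Self-dual codes and symmetric matrices}

For $x,y\in V^N$ set
\[
\Phi(x,y)=\sum_{i=1}^N\pf{x_i,y_i}.
\]
Given $v=(v_0,\dots,v_{2N+1})\in V^{2N+2}$ with $\sum_j v_j=0$, define $\theta(v)=(x,y)\in V^N\times V^N$ by
\[
a_i=v_0+\dots+v_{2i-2},\qquad x_i=a_i+v_{2i-1},\qquad y_i=a_i+v_{2i}.
\]
For $I\subset\{1,\dots,N\}$, let $\theta_I$ be $\theta$ followed by the exchange of $x_i$ and $y_i$ for all $i\in I$. Such exchanges do not alter $\Phi(x,y)$.

\begin{lemma}\label{lem:theta}
\begin{enumerate}[label=(\alph*)]
\item We have $\sum_jX_{v_j}=\sum_{i=1}^N X_{a_i}\pf{x_i,y_i}\sim_N\Phi(x,y)$. In particular, a non-zero word in $J^2$ of weight $\leqslant n$ is a sum of at most $n/2-1$ $2$-cubes.
\item For $V=\F_2$, the map $\theta$ is a surjection from the even weight code onto $\F_2^{2N}$, with kernel spanned by the all-ones vector $\mathbf 1$. It carries the dot product to the symplectic form $x\cdot y'+y\cdot x'$.
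\item There are at least $2^{N(N+1)/2}$ self-dual codes $C\subset\F_2^{2N+2}$. For each such $C$ there are a set $I$ and a symmetric $N\times N$ matrix $A$ with $\theta_I(C)=\{(x,Ax)\mid x\in\F_2^N\}$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) The $i$-th summand is $X_{a_i}+X_{v_{2i-1}}+X_{v_{2i}}+X_{a_{i+1}}$. The sum telescopes, with $a_1=v_0$ and $a_{N+1}=v_{2N+1}$. The $i$-th summand differs from $\pf{x_i,y_i}$ by the $3$-cube $\pf{a_i,x_i,y_i}$. For the last assertion, \eqref{e.dual} shows that the support of a word in $J^2$ has even size and sum zero.

(b) If $x=y=0$, then all the $v_j$ are equal. This identifies the kernel, and surjectivity follows by counting dimensions. For the last assertion, apply (a) with $V=\F_2^2$ and sum the product of the two coordinates over both sides.

(c) Every self-dual code has even weights and contains $\mathbf 1$. So by (b), $\theta$ matches self-dual codes with Lagrangian subspaces of $\F_2^{2N}$. The graph of a matrix is Lagrangian if and only if the matrix is symmetric, which gives the first assertion.

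The second is a standard fact about a Lagrangian subspace $\Lambda$. Let $P$ be the image of $\Lambda$ under $(x,y)\mapsto x$. Choose $I$ so that $P$ projects isomorphically onto the coordinates outside $I$. Suppose $(x,y)\in\Lambda$ has $x_i=0$ for $i\notin I$ and $y_i=0$ for $i\in I$. Then $x=0$, so $y\perp P$. As $y$ is supported outside $I$, this forces $y=0$. Hence $\Lambda$ becomes a graph after the exchange.
\end{proof}

Let $C\otimes V$ denote the set of $v\in V^{2N+2}$ such that $(\lambda(v_j))_j\in C$ for all $\lambda\in V^*$. In the situation of part (c), $\theta_I$ maps $C\otimes V$ onto $\{(x,Ax)\mid x\in V^N\}$, and
\begin{equation}\label{e.normal}
\sum_jX_{v_j}\sim_N\Phi(x,Ax)\qquad\text{whenever $v\in C\otimes V$ and $\theta_I(v)=(x,Ax)$.}
\end{equation}

\section{A lower bound on \texorpdfstring{$f_3(n)$ and $l_3(n)$}{f3(n) and l3(n)}}\label{sec:lower3}

\begin{theorem}\label{thm:lower3}
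As $n\to\infty$,
\[
f_3(n)\geqslant(1-o(1))\frac{n^2}{48\log_2n}\qquad\text{and}\qquad l_3(n)\geqslant(1-o(1))\frac{n^2}{32\log_2n}.
\]
\end{theorem}

Cancellation patterns, and their link with self-orthogonal codes, come from \cite[Section 7]{HOR26}, where the link is related to \cite[Proposition 1.2]{Rac13}. We gain in three ways. We count codes instead of words, we disregard the numbering of the flats, and we record only linearly independent cancellations.

We treat the two bounds together, for even $n$.
\begin{itemize}
\item In the \emph{affine case}, $l=f_3(n)$, $P=\F_2^3$, and $\mathcal F$ is the space of affine functions on $\F_2^3$.
\item In the \emph{linear case}, $l=l_3(n)$, $P=\F_2^3\setminus\{0\}$, and $\mathcal F$ is the space of linear functions on $\F_2^3$.
\end{itemize}
Set $\nu=\dim\mathcal F$, so that $\nu=4$ or $3$, respectively.

\begin{definition}
A \emph{pattern of size $k$} is a partition $\Pi$ into pairs of the set of \emph{slots}
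\[
\Omega=\{1,\dots,n\}\sqcup(\{1,\dots,k\}\times P).
\]
It defines a multigraph on the vertices $0,1,\dots,k$ whose edges are the pairs. Vertex $0$ owns the first $n$ slots, and vertex $i\geqslant1$ owns $\{i\}\times P$. We regard elements of $\F_2^n\oplus\mathcal F^k$ as functions on $\Omega$, and we call those that are constant on each pair \emph{solutions}. The projection of the space of solutions to $\F_2^n$ is denoted by $C_\Pi$.
\end{definition}

\begin{lemma}\label{lem:pattern}
Every self-dual code $C\subset\F_2^n$ equals $C_\Pi$ for some connected pattern $\Pi$ of size $k\leqslant l$.
\end{lemma}

\begin{proof}
Let $V=C^*$ and let $v_1,\dots,v_n\in V$ be the coordinate functionals. They are non-zero because $\mathbf 1\in C$. By \eqref{e.dual}, $w=\sum_iX_{v_i}$ lies in $J^3$. Take a shortest decomposition of $w$ into $3$-flats (linear ones in the linear case). It has $k\leqslant l$ terms, which we parametrize by injective affine (respectively, linear) maps $\phi_i\colon\F_2^3\to V$.

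Label slot $j\leqslant n$ by $v_j$ and slot $(i,u)$ by $\phi_i(u)$. In the linear case no label is zero. In both cases each label occurs an even number of times, so there is a pattern $\Pi$ pairing equal labels. The flats in a component that avoids vertex $0$ would add up to a multiple of $X_0$, hence to $0$ since their sum has even weight. By minimality there is no such component, so $\Pi$ is connected.

Applying any element of $V^*=C$ to the labels gives a solution, so $C\subset C_\Pi$. If $\xi$ and $\eta$ are solutions, then $\sum_\Omega\xi\eta=0$ because the terms cancel in pairs. The sum of $\xi\eta$ over $\{i\}\times P$ also vanishes: $\xi\eta$ has degree $\leqslant2$ on $\F_2^3$, and in the linear case it is zero at the origin. Hence $C_\Pi$ is self-orthogonal, and so $C_\Pi=C$.
\end{proof}

\begin{lemma}\label{lem:count}
The connected patterns of size $k$ give rise to at most $18^{n+8k}(n+8k)^{n+(\nu-1)k}$ different codes $C_\Pi$.
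\end{lemma}

\begin{proof}
Each edge imposes one linear equation on $\F_2^n\oplus\mathcal F^k$. Choose a spanning tree rooted at $0$. Its $k$ equations are linearly independent. Indeed, given a non-empty set of tree edges, take an endpoint $i$ farthest from the root. Only one edge of the set meets $i$, and its equation is non-zero on the $i$-th copy of $\mathcal F$. We may therefore add at most $n+\nu k-k$ further edges to obtain a basis of the span of all the equations. The tree and these edges determine $C_\Pi$.

Renumbering the vertices $1,\dots,k$ does not affect $C_\Pi$. So we may number them in the order in which a breadth-first search of the tree discovers them, scanning the slots of each vertex in a fixed order. For each slot, record whether a tree edge leads from it to a child and, if so, which element of $P$ is at the other end. This record determines the tree, and it takes at most $9^{|\Omega|}$ values.

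There are at most $2^{|\Omega|}$ choices for the set of slots used by the further edges, and at most $|\Omega|^{n+(\nu-1)k}$ ways to pair them. Finally, $|\Omega|\leqslant n+8k$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower3}]
By monotonicity we may take $n$ even, and we may assume that $l\leqslant n^2$. Lemmas~\ref{lem:theta}(c), \ref{lem:pattern} and~\ref{lem:count} give
\[
2^{\binom{n/2}{2}}\leqslant(l+1)\,18^{n+8l}\,(n+8l)^{n+(\nu-1)l}.
\]
Since $\log_2(n+8l)\leqslant2\log_2n+4$, taking logarithms yields
\[
\frac{n^2}{8}-O(n\log n)\leqslant l\,\bigl(2(\nu-1)\log_2n+O(1)\bigr).
\]
Now substitute $\nu=4$ and $\nu=3$.
\end{proof}

\section{An upper bound on \texorpdfstring{$f_3(n)$}{f3(n)}}\label{sec:upper3}

\begin{theorem}\label{thm:upper3}
As $n\to\infty$, we have $\displaystyle f_3(n)\leqslant(1+o(1))\frac{n^2}{48\log_2n}$.
\end{theorem}

Theorem~\ref{thm:main} follows at once from Theorems~\ref{thm:dictionary}, \ref{thm:lower3} and~\ref{thm:upper3}, together with \eqref{e.comparison}. All matrices in this section have entries in $\F_2$.

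\subsection{The cost of a symmetric matrix}

\begin{definition}
The \emph{cost} $c(A)$ of a symmetric $N\times N$ matrix $A$ is the least $l$ such that $\Phi(x,Ax)\sim_l0$ for all $V$ and all $x\in V^N$. For an arbitrary matrix $E$, let $\|E\|$ be the least total number of non-zero entries in a factorization $E=E_1\cdots E_k$ with $k\geqslant1$.
\end{definition}

\begin{lemma}\label{lem:rules}
Let $x,y,y'\in V^N$.
\begin{enumerate}[label=(\alph*)]
\item $\Phi(x,y)=\Phi(y,x)$ and $\Phi(x,y+y')\sim_N\Phi(x,y)+\Phi(x,y')$.
\item $\Phi(Ex,z)\sim_{2\|E\|}\Phi(x,E^\T z)$ for every $M\times N$ matrix $E$ and every $z\in V^M$.
\item Diagonal matrices have cost $0$. For $N\times N$ matrices, $c(U+U^\T)\leqslant N+2\|U\|$ and $c(A+A')\leqslant c(A)+c(A')+N$.
\item $f_3(2N+2)\leqslant N+\max_Ac(A)$, where $A$ ranges over the symmetric $N\times N$ matrices.
\end{enumerate}
\end{lemma}

\begin{proof}
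Part (a) follows from the identity
\begin{equation}\label{e.bilinear}
\pf{a,b+b'}=\pf{a,b}+\pf{a,b'}+\pf{a,b,b'}.
\end{equation}
For (b) it suffices to treat one factor at a time. If $E$ has $e$ non-zero entries, then each side becomes $\sum_{i,j}E_{ij}\pf{x_j,z_i}$ after at most $e$ uses of \eqref{e.bilinear}. Part (c) follows from (a), (b) and $\pf{a,a}=\pf{a,0}=0$.

For (d), let $w\in J^3$ have weight $\leqslant2N+2$. Adding pairs of equal terms, write $w=\sum_{j=0}^{2N+1}X_{v_j}$. By \eqref{e.dual} the code $\{(\lambda(v_j))_j\mid\lambda\in V^*\}$ is self-orthogonal, so it lies in a self-dual code $C$. Then $v\in C\otimes V$, and \eqref{e.normal} applies.
\end{proof}

\begin{remark}
Lupanov's construction~\cite{Lup56} shows that $\|U\|=O(N^2/\log N)$ for every $N\times N$ matrix $U$. Thus Lemma~\ref{lem:rules} already gives $f_3(n)=O(n^2/\log n)$. The remainder of the section is devoted to the constant.
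\end{remark}

\subsection{A large family of matrices of low cost}

\begin{proposition}\label{prop:family}
Fix an integer $D\geqslant5$. There is $\delta>0$ with the following property. For every large integer $h$ there are an integer
\[
M=(1+o(1))\,\frac{2h^2}{3(D-4)\log_2h}
\]
and a set $\mathcal B$ of symmetric $M\times M$ matrices such that
\begin{enumerate}[label=(\roman*)]
\item $|\mathcal B|\geqslant2^{h^2+h}$,
\item $\rk(B+B')\geqslant\delta M$ for all distinct $B,B'\in\mathcal B$, and
\item $c(B)\leqslant(D/4+1)(M+1)$ for all $B\in\mathcal B$.
\end{enumerate}
\end{proposition}

The construction rests on the identity
\begin{equation}\label{e.gate}
X_a+X_b+X_c+X_d+X_{b+c+d}+X_{a+c+d}+X_{a+b+d}+X_{a+b+c}=X_a\pf{a+b,\,a+c,\,a+d}.
\end{equation}
In words, one cube suffices to replace each of four vectors by the sum of the other three. This substitution is a transvection of weight four, known in quantum computing as a gate in Majorana Clifford circuits \cite{BS24,MCG24}.

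\begin{proof}[Proof of Proposition~\ref{prop:family}]
Let $R=4^Dk$ be the least multiple of $4^D$ with $\frac34(D-4)R\log_2R\geqslant h^2$, and put $M=R-1$. Then $M$ has the stated asymptotic size. We index the coordinates of $\F_2^R$ by $\{1,2,3,4\}^D\times\{1,\dots,k\}$, and we call the first $D$ components of an index its \emph{digits}.

A \emph{$t$-layer} is a partition of the indices into quadruples, where the members of each quadruple have distinct $t$-th digits and agree in all their other digits. There are $(k!)^{3\cdot4^{D-1}}$ $t$-layers. A $t$-layer defines the matrix $T_t$ that replaces each coordinate by the sum of the other three in its quadruple. This matrix is symmetric and satisfies $T_t^2=1$. Let $\mathcal G$ be the set of all products $g=T_D\cdots T_1$. Each $g\in\mathcal G$ is orthogonal and has at most $3^D$ non-zero entries in every row and column. By \eqref{e.gate},
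\begin{equation}\label{e.circuit}
\sum_iX_{z_i}+\sum_iX_{(gz)_i}\sim_{DR/4}0\qquad\text{for all }z\in V^R.
\end{equation}

\smallskip
{\bf Claim:} The product $T_t\cdots T_1$ determines the layers $T_1,\dots,T_t$.

\smallskip
By induction it is enough to recover $T_t$. The invertible matrix $g'=T_{t-1}\cdots T_1$ has zero entries between indices with different $t$-th digits. Take an index $i$ and a value $\gamma$ different from its $t$-th digit. Let $j$ be the member of the quadruple of $i$ with $t$-th digit $\gamma$. The part of row $i$ of $T_tg'$ lying in the columns with $t$-th digit $\gamma$ is row $j$ of $g'$.

The rows of $g'$ are distinct. Hence two indices with different $t$-th digits lie in the same quadruple if and only if their rows in $T_tg'$ agree on the columns whose $t$-th digit is a given third value. This proves the Claim.

\smallskip
It follows that
\[
\log_2|\mathcal G|=3D\,4^{D-1}\log_2(k!)=\tfrac34DR\log_2R-O(R).
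\]
Put $K=2\cdot3^D$ and $\delta=K^{-2}$. Suppose that $g,g'\in\mathcal G$ and $\rk(g+g')\leqslant\delta R$. The row space of $g+g'$ is spanned by at most $\delta R$ rows, each with at most $K$ non-zero entries. So $g+g'$ has at most $K\delta R$ non-zero columns, and at most $K^2\delta R=R$ non-zero entries. For a given $g$ this leaves at most $(R^2+1)^R$ possibilities for $g'$. A greedy choice therefore gives $\mathcal G'\subset\mathcal G$ of size at least $|\mathcal G|/(R^2+1)^R$ in which all differences have rank $>\delta R$.

The graph $C_g=\{(z,gz)\}\subset\F_2^{2M+2}$ is a self-dual code. Lemma~\ref{lem:theta}(c) attaches to it a set $I$ and a symmetric $M\times M$ matrix $B_g$. At least $2^{-M}|\mathcal G'|$ elements of $\mathcal G'$ share the same $I$. Let $\mathcal B$ consist of their matrices $B_g$.

For two such elements, $\theta_I$ maps $C_g\cap C_{g'}$ onto the intersection of the graphs of $B_g$ and $B_{g'}$, with one-dimensional kernel. Thus $\rk(B_g+B_{g'})=\rk(g+g')$. This proves (ii), and it shows that $g\mapsto B_g$ is injective on these elements. Consequently
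\[
\log_2|\mathcal B|\geqslant\bigl(\tfrac34D-2\bigr)R\log_2R-O(R)\geqslant h^2+R\log_2R-O(R)\geqslant h^2+h,
\]
which is (i). Finally, \eqref{e.normal} and \eqref{e.circuit} give $c(B_g)\leqslant M+DR/4$, which implies (iii).
\end{proof}

\subsection{Compressing the family}

The matrices in $\mathcal B$ are numerous enough to account for all $h\times h$ matrices, but they are far too large. We now shrink them, using maps that have sparse factorizations.

\begin{proposition}\label{prop:hash}
With $D$ fixed and $h$, $M$, $\mathcal B$ as above, there are $M\times h$ matrices $E,E'$ such that $\|E\|+\|E'\|=O(h^2\log h)$ and the set
\[
\mathcal S=\{E^\T BE'\mid B\in\mathcal B\}
\]
contains all but a fraction $2^{3-h}$ of the $h\times h$ matrices.
\end{proposition}

The first step in the proof of the next lemma is Odlyzko's observation~\cite{Odl88}.

\begin{lemma}\label{lem:rank}
Let $\Delta$ be a matrix of rank $\geqslant2r$. Let $F$ be a random matrix with at least $2r$ columns, whose entries are independent and equal to $1$ with probability $p\leqslant1/2$. Then $\Pr[\rk(\Delta F)<r]\leqslant4^re^{-pr^2}$.
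\end{lemma}

\begin{proof}
On a subspace of codimension $\geqslant r$, some $r$ coordinates are determined by the others. So a column of $F$ lies in a given such subspace with probability at most $(1-p)^r$.

Expose the first $2r$ columns of $\Delta F$ one at a time. Call a column \emph{bad} if the span of the earlier ones has dimension $<r$ and contains it. The preimage of such a span under $\Delta$ has codimension $\geqslant r$. So each column is bad with conditional probability at most $e^{-pr}$. If $\rk(\Delta F)<r$, then at least $r$ of the $2r$ columns are bad. A union bound over the $\binom{2r}{r}\leqslant4^r$ sets of $r$ columns finishes the proof.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:hash}]
Let $s$ be the largest integer with $4^{s+1}h\leqslant\delta M$. For large $h$ we have $1\leqslant s=O(\log h)$ and $M\leqslant h^2$. For $1\leqslant j\leqslant s$ put
\[
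r_j=4^{s+1-j}h,\qquad p_j=8h^2/r_j^2\leqslant\tfrac12 .
\]
Thus $r_s=4h$ and $4r_1\leqslant\delta M<16r_1$.

Let $F_1$ be a random $M\times4r_1$ matrix, and for $2\leqslant j\leqslant s$ let $F_j$ be a random $4r_{j-1}\times4r_j$ matrix. Each entry of $F_j$ equals $1$ with probability $p_j$. Let $G$ be a uniformly random $16h\times h$ matrix. All entries are independent. Set $E=F_1\cdots F_sG$, and let $E'=F_1'\cdots F_s'G'$ be an independent copy. The expected number of ones in each factor is at most $512h^2/\delta$. So the expected total number of ones is $O(h^2\log h)$.

Fix distinct $B,B'\in\mathcal B$. Put $\Delta_0=B+B'$ and $\Delta_j=F_j^\T\Delta_{j-1}F_j'$. By (ii), $\rk\Delta_0\geqslant4r_1$. Suppose that $\rk\Delta_{j-1}\geqslant4r_j$. Apply Lemma~\ref{lem:rank} to $F_j'$ with $r=2r_j$, and then, after transposing, to $F_j$ with $r=r_j$. This gives $\rk\Delta_j\geqslant r_j$, except with probability at most $2\cdot4^Me^{-8h^2}$. Since $r_j=4r_{j+1}$, induction yields
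\begin{equation}\label{e.rank}
\Pr[\rk\Delta_s<4h]\leqslant2s\,4^Me^{-8h^2}\leqslant2^{-2h^2}.
\end{equation}

Now condition on $\Delta_s$, and assume that its rank is at least $4h$. Given $G'$, the probability that $G^\T\Delta_sG'=0$ is
\[
2^{-h\rk(\Delta_sG')}=2^{-h^2}\,\bigl|\{\Xi\in \F_2^{h\times h}\mid\Delta_sG'\Xi=0\}\bigr|.
\]
There are at most $2^{2hr}$ matrices $\Xi$ of rank $r$. Each of them satisfies $\Delta_sG'\Xi=0$ with probability $2^{-r\rk\Delta_s}\leqslant2^{-4hr}$. Summing over $r\geqslant0$ and using \eqref{e.rank}, we obtain
\begin{equation}\label{e.collision}
\Pr[E^\T BE'=E^\T B'E']\leqslant2^{-h^2}(1+2^{1-2h})+2^{-2h^2}.
\end{equation}

We conclude as in the leftover hash lemma~\cite{ILL89}. Let $\kappa$ be the proportion of pairs $(B,B')\in\mathcal B^2$ with $E^\T BE'=E^\T B'E'$. By Cauchy--Schwarz, $\kappa\geqslant1/|\mathcal S|\geqslant2^{-h^2}$. By (i) and \eqref{e.collision}, the non-negative random variable $2^{h^2}\kappa-1$ has expectation at most $2^{1-h}$. By Markov's inequality, there is an outcome in which it is at most $2^{3-h}$ and the total number of ones is at most twice its expectation. For this outcome $|\mathcal S|\geqslant1/\kappa\geqslant2^{h^2}(1-2^{3-h})$.
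\end{proof}

\subsection{Assembling the blocks}

It remains to cut an arbitrary symmetric matrix into $h\times h$ blocks. The maps $E$ and $E'$ will be paid for once per row of blocks, not once per block. A common random shift will move all the blocks into $\mathcal S$; a random shift plays a similar role in \cite[Section 4]{Tam26}.

\begin{proof}[Proof of Theorem~\ref{thm:upper3}]
Fix $D\geqslant5$, and let $A$ be a symmetric $N\times N$ matrix with $N$ large. Put $h=\lceil N/(\log_2N)^3\rceil$ and $t=\lceil N/h\rceil$. Padding $A$ with zeros does not lower its cost, so we may regard it as a $t\times t$ array of $h\times h$ blocks $A_{ij}$. Take $M,\mathcal B,E,E',\mathcal S$ from Propositions~\ref{prop:family} and~\ref{prop:hash}.

For a uniformly random $h\times h$ matrix $Q$, the probability that some $A_{ij}+Q$ lies outside $\mathcal S$ is at most $t^22^{3-h}<1$. So we can choose $Q$ and $B_{ij}\in\mathcal B$ with
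\[
E^\T B_{ij}E'=A_{ij}+Q\qquad(1\leqslant i<j\leqslant t).
\]
Let $x=(x_1,\dots,x_t)$ with $x_i\in V^h$, and put $u_{ij}=B_{ij}(Ex_i+E'x_j)$. By (iii), the word
\[
\Sigma=\sum_{i<j}\Phi(Ex_i+E'x_j,\,u_{ij})
\]
is a sum of at most $\binom t2(D/4+1)(M+1)$ $3$-cubes. Using Lemma~\ref{lem:rules}(a) at most three times for each pair $i<j$, we get
\[
\Sigma\sim_{3M\binom t2}\ \sum_i\Phi\Bigl(Ex_i,\sum_{j>i}u_{ij}\Bigr)+\sum_i\Phi\Bigl(E'x_i,\sum_{j<i}u_{ji}\Bigr).
\]
By Lemma~\ref{lem:rules}(a) and (b), a further $2t(\|E\|+\|E'\|)+th$ cubes turn the right-hand side into $\Phi(x,A'x)$, where
\[
(A'x)_i=E^\T\sum_{j>i}B_{ij}(Ex_i+E'x_j)+(E')^\T\sum_{j<i}B_{ji}(Ex_j+E'x_i).
\]
Because the $B_{ij}$ are symmetric, so is $A'$. Its blocks above the diagonal are $A'_{ij}=A_{ij}+Q$, and we have shown that
\begin{equation}\label{e.Aprime}
c(A')\leqslant\binom t2\Bigl(\frac D4+4\Bigr)(M+1)+O(th^2\log h).
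\end{equation}

Let $L$ be the $t\times t$ matrix with ones strictly above the diagonal and zeros elsewhere. Put $U=L\otimes Q=(L\otimes 1_h)(1_t\otimes Q)$, so that $\|U\|\leqslant t^2h+th^2$. The matrix $A+A'+U+U^\T$ is symmetric and block diagonal. Hence it is the sum of a diagonal matrix and a matrix $Y+Y^\T$ with $\|Y\|\leqslant th^2$. By Lemma~\ref{lem:rules}(c),
\[
c(A)\leqslant c(A')+O(t^2h+th^2).
\]
The error terms here and in \eqref{e.Aprime} are $O(N^2/\log^2N)$. Moreover, $th=(1+o(1))N$ and $\log_2h=(1+o(1))\log_2N$. Inserting the value of $M$, we find that, uniformly in $A$,
\[
c(A)\leqslant\Bigl(\frac{D+16}{D-4}+o(1)\Bigr)\frac{N^2}{12\log_2N}.
\]
Since $D$ is arbitrary, Lemma~\ref{lem:rules}(d) with $N=\lceil n/2\rceil-1$ completes the proof.
\end{proof}

\section{A lower bound on \texorpdfstring{$l_d(n)$}{ld(n)}}\label{sec:lowerd}

\begin{theorem}\label{thm:lowerd}
As $n/2^d\to\infty$, uniformly in $d\geqslant3$,
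\[
l_d(n)\geqslant f_d(n)\geqslant\Bigl(\frac43-o(1)\Bigr)\frac{n^2}{4^d\log_2(n/2^d)}.
\]
\end{theorem}

The passage from $3$ to $d$ is the one used in \cite[Section 8]{HOR26}. It relies on the following consequence of \cite[Proposition 3.3]{Lor23}, whose short proof we include.

\begin{lemma}\label{lem:doubling}
$f_{d+1}(2n)\geqslant f_d(n)$.
\end{lemma}

\begin{proof}
Let $w\in J^d\subset\F_2[V]$, and write $\pf{e}w\in\F_2[V\oplus\F_2e]$ as a sum of $l$ flats of dimension $d+1$. Each flat either lies in one of the two cosets of $V$ or meets both in $d$-flats. Restrict to a coset containing no more of the flats than the other one does, and cut each flat it contains into two $d$-flats. This expresses a translate of $w$ as a sum of at most $l$ $d$-flats.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lowerd}]
By Lemma~\ref{lem:doubling}, $f_d(n)\geqslant f_3(\lfloor8n/2^d\rfloor)$. Now apply Theorem~\ref{thm:lower3}, noting that $64/48=4/3$.
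\end{proof}

\section{An upper bound on \texorpdfstring{$l_d(n)$}{ld(n)}}\label{sec:upperd}

\begin{theorem}\label{thm:upperd}
For all $d\geqslant3$ and $n\geqslant1$,
\begin{enumerate}[label=(\alph*)]
\item $l_d(n)\leqslant2n^{d-3}f_3(n)$, and
\item $l_d(n)\leqslant n^{\lfloor2d/3\rfloor+1}$.
\end{enumerate}
\end{theorem}

By Theorem~\ref{thm:upper3}, part (a) gives $l_d(n)=O(n^{d-1}/\log n)$.

Fix $w\in J^d$ with support $S$, where $|S|\leqslant n$. Replacing $V$ by the span of $S$, we may assume that $V=\F_2^m$ with $m\leqslant n$ and standard basis $e_1,\dots,e_m$. For an interval $I$, let $v_I$ be obtained from $v\in V$ by setting the coordinates outside $I$ equal to zero. Put
\[
G_i(v)=X_{v_{(i,m]}}\qquad(0\leqslant i\leqslant m),
\]
so that $G_0(v)=X_v$ and $G_m(v)=1$. Telescoping gives
\begin{equation}\label{e.first}
X_v=1+\sum_{j=1}^mv_j\pf{e_j}G_j(v).
\end{equation}

Iterating an expansion like \eqref{e.first} raises the dimension of the cubes by one at the price of a factor $n$. For part (b) we construct an expansion that raises it by three at the price of a factor $n^2$. The tool is quadratic interpolation on $S$, which needs at most $n$ nodes however many quadratic monomials there are. A similar economy underlies the identity test of Raz and Shpilka~\cite{RS05}.

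\begin{lemma}\label{lem:expansion}
For $0\leqslant i<j\leqslant m$ there are polynomial maps $z_{ij}\colon V\to\F_2[V]$ of degree $\leqslant3$, and for $0\leqslant i\leqslant m$ there are polynomial maps $\tau_i\colon V\to\F_2[V]$ of degree $\leqslant2$, such that for every $v\in S$,
\begin{enumerate}[label=(\roman*)]
\item $G_i(v)=\tau_i(v)+\sum_{j>i}z_{ij}(v)\,G_j(v)$, and
\item $z_{ij}(v)$ is a sum of at most $n/2$ $3$-cubes.
\end{enumerate}
\end{lemma}

\begin{proof}
Consider the space of functions on $S$ given by polynomials of degree $\leqslant2$. Choose $B\subset S$ so that restriction maps this space isomorphically onto $\F_2^B$. Then there are polynomials $p_b$ ($b\in B$) of degree $\leqslant2$ such that
\begin{equation}\label{e.interp}
\sum_{b\in B}p_b(v)\,q(b)=q(v)\qquad\text{whenever $v\in S$ and $\deg q\leqslant2$.}
\end{equation}
Define
\[
\tau_i(v)=\sum_{b\in B}p_b(v)G_i(b),\qquad
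y_{ij}(v)=\sum_{b\in B}p_b(v)(b_j+v_j)X_{b_{(i,j)}},\qquad
z_{ij}(v)=\pf{e_j}\,y_{ij}(v).
\]
These have the required degrees in $v$.

Changing the coordinates of $v$ into those of $b$ one at a time, from left to right, we obtain
\[
G_i(v)+G_i(b)=\sum_{j>i}(b_j+v_j)\pf{e_j}X_{b_{(i,j)}}G_j(v).
\]
Multiply by $p_b(v)$ and sum over $b$. Since $\sum_bp_b(v)=1$ by \eqref{e.interp}, this gives (i).

For (ii), fix $v\in S$ and an affine function $\lambda$ on $V$. The polynomial $q(u)=(u_j+v_j)\lambda(u_{(i,j)})$ has degree $\leqslant2$ and vanishes at $v$. By \eqref{e.interp}, the sum of $\lambda$ over the word $y_{ij}(v)$ is $q(v)=0$. Hence $y_{ij}(v)\in J^2$ by \eqref{e.dual}. Its weight is at most $n$, so it is a sum of at most $n/2$ $2$-cubes by Lemma~\ref{lem:theta}(a).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:upperd}]
(a) Summing \eqref{e.first} over $S$, which has even size, gives $w=\sum_j\pf{e_j}w_j$ with $w_j=\sum_{v\in S}v_jG_j(v)$. Each $w_j$ has weight $\leqslant n$, and it lies in $J^{d-1}$ by \eqref{e.dual}. Thus $f_d(n)\leqslant nf_{d-1}(n)$. Iterate this and use \eqref{e.comparison}.

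(b) Write $d=3r+s$ with $r\geqslant1$ and $s\in\{0,1,2\}$. For a sequence $\mathbf j=(j_1,\dots,j_r)$ with $0<j_1<\dots<j_r\leqslant m$, put
\[
Z_{\mathbf j}=z_{0j_1}z_{j_1j_2}\cdots z_{j_{r-1}j_r}.
\]
This is a polynomial map of degree $\leqslant3r$. Its value at each $v\in S$ is a sum of at most $(n/2)^r$ cubes of dimension $3r$. Applying Lemma~\ref{lem:expansion}(i) $r$ times, we get
\begin{equation}\label{e.iterate}
X_v=P(v)+\sum_{\mathbf j}Z_{\mathbf j}(v)\,G_{j_r}(v)\qquad(v\in S),
\end{equation}
where $P$ is a polynomial map of degree $\leqslant3(r-1)+2<d$.

Next write $G_j(v)=\sigma_j(v)+\rho_j(v)$, where
\[
\sigma_j(v)=\begin{cases}0&\text{if }s=0,\\ 1&\text{if }s=1,\\ 1+\sum_{i>j}v_i\pf{e_i}&\text{if }s=2.\end{cases}
\]
If $s\leqslant1$, then $\rho_j(v)$ is a single $s$-cube. If $s=2$, then $\rho_j(v)$ lies in $J^2$ and has weight $\leqslant m+2$. By Lemma~\ref{lem:theta}(a) it is then a sum of at most $n/2$ $2$-cubes. In all cases $Z_{\mathbf j}\sigma_{j_r}$ is a polynomial map of degree $<d$.

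Now sum \eqref{e.iterate} over $v\in S$. By \eqref{e.dual}, all polynomial terms of degree $<d$ disappear, leaving
\[
w=\sum_{v\in S}\sum_{\mathbf j}Z_{\mathbf j}(v)\,\rho_{j_r}(v).
\]
Let $\epsilon=1$ if $s=2$ and $\epsilon=0$ otherwise, so that $2r+\epsilon=\lfloor2d/3\rfloor$. The right-hand side is a sum of at most
\[
n\binom mr\Bigl(\frac n2\Bigr)^{r+\epsilon}\leqslant\frac12\,n^{2r+\epsilon+1}
\]
$d$-cubes. The result follows from \eqref{e.comparison}.
\end{proof}

\begin{remark}
Up to linear equivalence, there are at most $2^{n^2}$ words of weight $n$, whatever the value of $d$. A count like that of Section~\ref{sec:lower3} therefore has at most $n^2$ bits to work with. A lower bound of larger order than $n^2/\log n$ would seem to need a different idea.
\end{remark}

\begin{question}
Is $\Pf_3(n)$ asymptotic to $n^2/(24\log_2n)$? Is there any $d$ for which $\Pf_d(n)$ grows faster than $n^2/\log n$?
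\end{question}

\end{document}
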